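# Asymptotic expansions of every order for the Hayashi–Yoshida estimator with random volatility and endogenous sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalalyan and Yoshida obtained a second-order expansion for the law of the Hayashi–Yoshida covariation estimator when the volatilities are deterministic and the sampling times are independent of the observed processes. We prove expansions of every order, in weighted total variation, for random volatilities with leverage. The first holds for every pair of sampling grids, with constants independent of the grids and a remainder of optimal order. The second concerns diffusions observed at Poisson-type times whose intensities may depend on the state and on the latest returns. When the intensities depend on the state only, we compute the first correction and give a confidence interval with coverage error $O(1/n)$.

**Résumé.** Nous développons à tout ordre, en variation totale pondérée, la loi de l'estimateur de Hayashi–Yoshida lorsque la volatilité est aléatoire. Les instants d'observation forment des grilles arbitraires, ou bien des processus ponctuels dont les intensités dépendent de la trajectoire observée.

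## 1. Introduction

Prices of different assets are recorded at different instants. The standard estimator of their covariation from such data is due to Hayashi and Yoshida [7], and its first-order theory is well developed. Central limit theorems are proved in [8, 9] and by Bibinger [2]. Potiron and Mykland [17] treat endogenous sampling times, which create an asymptotic bias. Djellout and Yang [5] study moderate deviations under Poisson sampling.

We first fix the setting. Let $W$ be a $d$-dimensional Brownian motion and let $X=(X_1,X_2)$ satisfy
$$dX_t=\beta_t\,dt+\sigma_t\,dW_t,\qquad \Sigma_t=\sigma_t\sigma_t^\top .$$
The rows of $\sigma$ are denoted by $\sigma_1,\sigma_2$. We observe $X_1$ at times $0=S^0<\dots<S^{N_1}=T$ and $X_2$ at times $0=T^0<\dots<T^{N_2}=T$. The letters $I$ and $J$ range over the intervals $(S^{i-1},S^i]$ and $(T^{j-1},T^j]$, and $K_{IJ}=\mathbf 1(I\cap J\ne\varnothing)$. The covariation and its HY-estimator are
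$$\theta=\int_0^T\Sigma_{12,t}\,dt,\qquad \hat\theta=\sum_{I,J}K_{IJ}\,\Delta_IX_1\,\Delta_JX_2 .$$

Our starting point is the work of Dalalyan and Yoshida [4]. They take $\Sigma$ deterministic and the sampling independent of $W$. They also require several measures built from the grids to converge, and the mesh to be at most $b_n^a$ with $a>3/4$, where $b_n$ is the order of the variance. Their Theorem 5 gives one correction to the normal approximation, with remainder $o(b_n^{1/2})$, for test functions with a controlled modulus of continuity. We know of no later expansion for this estimator with random volatility or with endogenous times.

Random volatility makes the limit mixed normal. Second-order expansions around such limits were developed by Yoshida [20] and Nualart and Yoshida [14], and were applied to regularly sampled processes in [15, 16]. For Gaussian limits, expansions of any order are given by Tudor and Yoshida [19], by Mansanarez, Poly and Swan [12] and by Mansanarez [11]. The result of [12] is in total variation, and it applies to $\hat\theta$ when $\beta=0$ and both $\sigma$ and the grids are deterministic.

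Section 2 collects two elementary tools. Section 3 gives an expansion of every order for random, possibly path-dependent, drift and volatility. It holds for all measurable test functions of polynomial growth and places no condition on the grids. Its first correction has the remainder $O(b_n^{2a-1})$, which [4] reaches only without drift.

Section 4 treats diffusions sampled with intensities of order $n$ that may depend on the state and on the latest returns and durations. We obtain a complete expansion in powers of $n^{-1/2}$. Section 5 makes the first correction explicit for state-dependent intensities and deals with studentization. The more technical proofs are in Sections 6 and 7.

Two limitations should be noted. We use Malliavin derivatives of all orders, bounded pointwise in time, whereas [4] uses four Sobolev derivatives and a semimartingale structure of the drift. These two hypotheses on the drift are not comparable. Also, our endogenous times have smooth intensities, so the hitting times of [17] are not covered.

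## 2. Elementary properties of $\hat\theta$ and a smoothing lemma

We write $\phi(z;c)$ for the centered normal density of variance $c$, $\hat p(u)=\int e^{iuz}p(z)\,dz$, and $\langle u\rangle=1+|u|$. For random variables, $O(w)$ means a bound by $C_pw$ in every $L^p$. The symbol $O(\delta^\infty)$ means $O(\delta^N)$ for every $N$.

### 2.1. The estimator as a double integral

Let the grids be deterministic, with mesh $r=\max|I|\vee\max|J|$, and set
$$b=\sum_{I,J}K_{IJ}|I||J|,\qquad \delta=r/\sqrt b .$$
The intervals of one grid that meet a given interval of the other cover it and have total length at most $3r$. Hence $r^2\le b\le3Tr$, so that $\delta\le1$ and $\sqrt b+\sqrt r\le C\delta$.

Let $K(s,t)=\sum_{I,J}K_{IJ}\mathbf 1_I(s)\mathbf 1_J(t)$, which vanishes for $|t-s|>2r$, and put
$$\mathsf k(t,s)=\frac1{\sqrt b}\begin{pmatrix}0&K(t,s)\\K(s,t)&0\end{pmatrix},\qquad H_t=\int_0^t\mathsf k(t,s)\,dX_s,\qquad Z_t=\int_0^tH_s\cdot dX_s. \tag{1}$$
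By Itô's formula, $Z:=Z_T=b^{-1/2}(\hat\theta-\theta)$. We also introduce
$$\Gamma_t=\int_0^t\!\!\int_0^{t'}\operatorname{tr}[\mathsf k(t',s)\Sigma_s\mathsf k(s,t')\Sigma_{t'}]\,ds\,dt',$$
$$\kappa=\int_{[0,T]^3}\operatorname{tr}[\mathsf k(t,s)\Sigma_s\mathsf k(s,s')\Sigma_{s'}\mathsf k(s',t)\Sigma_t]\,ds'ds\,dt .$$
The process $\Gamma_t$ is nondecreasing. If $\Sigma$ is deterministic and $\beta=0$, then $\Gamma:=\Gamma_T$ and $\kappa$ are the second and third cumulants of $Z$. No choice of grids can make $\Gamma$ degenerate.

**Proposition 1.** *For all grids, $\Gamma\ge\frac1{4b}\iint K(s,t)\Sigma_{11,s}\Sigma_{22,t}\,ds\,dt$.*

*Proof.* Let $v,v_1,v_2$ be the measures with densities $\Sigma_{12},\Sigma_{11},\Sigma_{22}$, so that $v(B)^2\le v_1(B)v_2(B)$. We have $K(s,t)K(t,s)=1$ exactly when $s,t$ lie in a common $I$ or a common $J$. As in [4], this gives
$$b\Gamma=\sum_{I,J}K_{IJ}v_1(I)v_2(J)+\sum_Jv(J)^2-\sum_Ie_I,\qquad e_I=\sum_Jv(I\cap J)^2-v(I)^2 .$$
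It suffices to show that $e_I\le\frac34v_1(I)v_2(I)$, and we may assume $v_1(I)=v_2(I)=1$. Let $J_0$ maximize $v_1(I\cap J)$, and put $x=v_1(I\cap J_0)$, $y=v_2(I\cap J_0)$. Then $e_I\le x$. Also
$$e_I\le2|v(I\cap J_0)v(I\setminus J_0)|+\sum_{J\ne J_0}v(I\cap J)^2\le2\sqrt{x(1-x)y(1-y)}+1-x\le\tfrac32-x .$$
One of these two bounds is at most $3/4$. ∎

### 2.2. From characteristic functions to total variation

Errors will be measured by
$$d_\gamma(S,p)=\sup\Big\{\Big|\mathbf Ef(S)-\int f(z)p(z)\,dz\Big|:\ f\text{ measurable},\ |f(z)|\le1+|z|^\gamma\Big\}.$$

**Definition 1.** Consider a family of real random variables $S$, bounded in every $L^p$, each of which comes with a number $\delta\in(0,1]$. The family is *asymptotically smooth* if for all integers $j,l\ge0$ there are random variables $\psi\in[0,1]$ such that $\mathbf P(\psi\ne1)=O(\delta^\infty)$ and
$$|\mathbf E[\psi S^{j'}e^{iuS}]|\le C\delta^{-1}|u|^{-l}\qquad(0\le j'\le j,\ |u|\ge1).$$

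The next lemma is a simple version of the regularization arguments in [1].

**Lemma 1.** *Let $S$ be asymptotically smooth, let the associated functions $p$ be bounded in the Schwartz space, and let $e>0$. Suppose that for every $j$ there are $C,q$ such that*
$$|\partial_u^j(\mathbf Ee^{iuS}-\hat p(u))|\le C\langle u\rangle^q\delta^{e+1}\qquad(u\in\mathbb R).$$
*Then $d_\gamma(S,p)\le C_\gamma\delta^e$ for every $\gamma\ge0$.*

*Proof.* Take $2j\ge\gamma+2$, and let $q$ serve for the derivatives of orders $0$ and $2j$. Put $\alpha=1/(q+1)$, choose $l$ with $\alpha(l-1)\ge e+1$, and take $\psi$ corresponding to $(2j,l)$. Consider the signed measure
$$(1+z^{2j})\big(\mathbf E[\psi;\,S\in dz]-p(z)\,dz\big).$$
Its Fourier transform is at most $C\langle u\rangle^q\delta^{e+1}$ for $|u|\le\delta^{-\alpha}$, and at most $C\delta^{-1}|u|^{-l}$ elsewhere. The transform therefore has $L^1$ norm $O(\delta^e)$, and the measure has a density bounded by $C\delta^e$. Integrate $f(z)/(1+z^{2j})$ against it. Removing $\psi$ costs $O(\delta^\infty)$ by the Cauchy–Schwarz inequality. ∎

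## 3. Asymptotic expansion of the distribution for arbitrary grids

### 3.1. Notation and main result

Let $D$ be the Malliavin derivative [13] and $(\mathcal F_t)$ the filtration of $W$.

**Assumption A1.** The processes $\beta,\sigma$ are progressively measurable for $(\mathcal F_t)$, their values belong to $\mathbb D^\infty$, and for all $l\ge0$ and $p\ge1$,
$$\operatorname*{ess\,sup}_{t,s_1,\dots,s_l}\|D_{s_1}\cdots D_{s_l}(\beta_t,\sigma_t)\|_p<\infty .$$

**Assumption A2.** For $a=1,2$ and all $p\ge1$, $\sup_t\|1/\Sigma_{aa,t}\|_p<\infty$.

Assumption A1 holds for diffusions whose coefficients have bounded derivatives of all positive orders. It requires neither a Markov property nor continuity in time. The matrix $\Sigma$ may be singular.

Define the Hermite polynomials by $e^{\lambda z-\lambda^2c/2}=\sum_l\lambda^l\mathrm{He}_l(z;c)/l!$, and set
$$p_m(z)=\sum_{l=0}^{3m}\frac{(-1)^l}{l!}\,\mathbf E\big[\mathrm{He}_l(Z;\Gamma)\,\partial_z^l\phi(z;\Gamma)\big],$$
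$$p^*(z)=\mathbf E\Big[\phi(z;\Gamma)-Z\,\partial_z\phi(z;\Gamma)-\frac\kappa6\,\partial_z^3\phi(z;\Gamma)\Big].$$
Thus $p_m$ is a Gram–Charlier sum as in [12], but with a random variance. Repeated use of the duality formula (4) below expresses its terms through $\beta,\sigma$ and their Malliavin derivatives; see (13) for the term $l=1$.

**Theorem 1.** *Assume A1 and A2. For every integer $m\ge0$ and every $\gamma\ge0$ there is a constant $C$ such that, for every pair of grids,*
$$d_\gamma(Z,p_m)\le C\delta^{m+1}\qquad\text{and}\qquad d_\gamma(Z,p^*)\le C\delta^2 .$$

**Remark 1.** For random grids independent of $W$, the theorem applies conditionally. Normalizing by any $b_n$ comparable to $b$ only rescales it. If $r\le b_n^a$, the remainder is $O(b_n^{(m+1)(a-1/2)})$, which tends to zero for every $a>1/2$. The condition $\delta\to0$ is the one under which [4, Corollary 2] proves asymptotic normality.

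**Remark 2.** The exponent $m+1$ is optimal. Let $X_1=X_2$ be a Brownian motion observed at the times $i/n$ in $[0,1]$. Then $\delta=n^{-1/2}$, $\Gamma=2$, $\kappa=8\delta$, and all cumulants of $Z$ are nonnegative. For $f=\mathrm{He}_{3m+3}(\cdot\,;2)$ we get $\int fp_m=0$ and $\mathbf Ef(Z)\ge c\,\delta^{m+1}$ with $c>0$.

**Remark 3.** For deterministic $\Sigma$, the drift enters $p^*$ only through $\mathbf EZ$. The constant $\mathsf A$ that plays this role in [4, Theorem 5] assigns half of the mass of $K$ to each side of the diagonal. This is correct for Poisson sampling, but not for all grids. Take $T=1$, $X_1=W_1$ and $dX_2=W_1dt+dW_2$, with interior sampling times $i/n$ and $(j+\alpha)/n$, where $0<\alpha<1$. Then
$$n\,\mathbf E[\hat\theta-\theta]=n\iint_{s<t}K(s,t)\,ds\,dt\longrightarrow\tfrac12+\alpha,$$
whereas $\mathsf A=1$.

### 3.2. Expansion of the characteristic function

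In the rest of this section, constants do not depend on the grids. Let $t_j=(2rj)\wedge T$ for $j\ge0$ and $t_j=0$ for $j<0$. Let $\Delta_j$ denote the increment over $[t_{j-1},t_j]$. With $|\cdot|$ the Frobenius norm, put
$$\nu(t)^2=\int_0^t|\mathsf k(t,s)|^2ds,\qquad w_j^2=\int_{t_{j-1}}^{t_j}\nu(t)^2dt .$$
The form of $\mathsf k$ gives
$$\sum_jw_j^2=1,\quad w_j\le C\delta,\quad\nu(t)^2\le\frac{Cr}b,\quad\int_0^T|\mathsf k(t,s)|\,ds\le C\delta,\quad|\mathsf k|\le\sqrt b\,|\mathsf k|^2. \tag{2}$$

For $G\in\mathbb D^\infty$, write $G=\mathcal O_t(w)$ if, for every $l\ge0$, $D_{s_1}\cdots D_{s_l}G=O(w)$ uniformly in almost all $s_1,\dots,s_l\le t$. Write $\mathcal O$ for $\mathcal O_T$. These bounds multiply, and $G=\mathcal O_t(w)$ implies $\mathbf E[G|\mathcal F_t]=\mathcal O(w)$.

A derivative at a time preceding the domain of a stochastic integral acts only on its integrand. Hence A1 and the Burkholder inequality give, for $t\in[t_{j-1},t_j]$,
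$$H_t=\mathcal O_{t_{j-2}}(\nu(t)),\qquad Z_t-Z_{t_{j-1}}=\mathcal O_{t_{j-2}}(w_j),\qquad\Delta_j\Gamma=\mathcal O(w_j^2). \tag{3}$$
Likewise $Z=O(1)$ and $\Gamma=\mathcal O(1)$. Proposition 1, Jensen's inequality and A2 give $1/\Gamma=O(1)$.

Put $\mathcal B_tG=\sigma_tD_tG+\beta_tG\in\mathbb R^2$. For adapted $\zeta$, the duality between $D$ and the Itô integral reads
$$\mathbf E\Big[G\int_s^T\zeta_t\cdot dX_t\,\Big|\,\mathcal F_s\Big]=\int_s^T\mathbf E[\zeta_t\cdot\mathcal B_tG\,|\,\mathcal F_s]\,dt. \tag{4}$$
If $G=\mathcal O(1)$, then $\mathcal B_tG=\mathcal O(1)$. Finally, let $\Theta_t=\langle Z\rangle_t-\Gamma_t$. Itô's formula, applied for fixed $t$ to the integral defining $H_t$, shows that
$$\frac{d\Theta_t}{dt}=2\sum_{a,a'}\Sigma_{aa',t}\int_0^t\!\!\int_0^s(\mathsf k(t,s')\,dX_{s'})_{a'}\,(\mathsf k(t,s)\,dX_s)_a. \tag{5}$$

**Lemma 2.** *Let $G=\mathcal O(1)$ and $s\le t_{j-2}$. Let $\zeta$ be adapted, with $\zeta_t=\mathcal O_s(w)$ on $[t_{j-1},t_j]$. Then*
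$$\mathbf E[G\Delta_jZ|\mathcal F_s]=\mathcal O(\sqrt b\,w_j^2),\qquad\mathbf E[G\Delta_j\Theta|\mathcal F_s]=\mathcal O(rw_j^2),$$
$$\mathbf E\Big[G\int_{t_{j-1}}^{t_j}\zeta\,dZ\,\Big|\,\mathcal F_s\Big]=\mathcal O(\sqrt r\,ww_j).$$

*Proof.* All the differentials $dX$ in these expressions occur after $t_{j-2}$. For the first bound, apply (4) twice and use $|\mathsf k|\le\sqrt b|\mathsf k|^2$. For the second, apply (4) twice to (5), with weight $G\Sigma_t$, and use $(\int_0^t|\mathsf k(t,s')|ds')^2\le2r\nu(t)^2$. For the third, apply (4) once, then use (3) and $\int_{t_{j-1}}^{t_j}\nu\le\sqrt{2r}\,w_j$. ∎

For real $u,\omega$ with $|\omega|\le|u|$, let
$$\Psi_j=\exp\big(i\omega Z_{t_j}-\tfrac12(u^2-\omega^2)\Gamma_{t_j}\big),$$
so that $|\Psi_j|\le1$. An interpolation of this kind is used in [14]. We combine it with the successive removal of blocks due to Tikhomirov [18]; see also Götze and Hipp [6].

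**Proposition 2.** *For every $l\ge0$ there is $q$ such that, if $G=\mathcal O(1)$, then*
$$|\mathbf E[G\,\partial_\omega^l\Psi_j]|\le C\langle u\rangle^q\delta^{\lceil l/3\rceil}\qquad\text{for all }j\text{ and }|\omega|\le|u|.$$
*The constant is linear in finitely many of the norms that define $G=\mathcal O(1)$.*

*Proof.* In this proof, constants may grow polynomially in $u$. Fix $N\ge2$ and set
$$\mathcal E_j=e^{i\omega Z_{t_j}+\omega^2\Gamma_{t_j}/2},\qquad\rho_j=\mathcal E_j/\mathcal E_{j-1},\qquad\pi_{j,a}=\prod_{j-a<j'\le j}(\rho_{j'}-1),$$
and $\bar w_j=\max_{j-N\le j'\le j}w_{j'}$. We have $\mathcal E_j-\mathcal E_{j-1}=\pi_{j,1}\mathcal E_{j-1}$ and $\pi_{j,a}\mathcal E_{j-a}=(\pi_{j,a}+\pi_{j,a+1})\mathcal E_{j-a-1}$. Therefore
$$\mathcal E_{j_0}=1+\sum_{j=1}^{j_0}\Big(\sum_{a=1}^N\pi_{j,a}\mathcal E_{j-a-1}+\pi_{j,N+1}\mathcal E_{j-N-1}\Big). \tag{6}$$

Replace each $\pi_{j,a}$ by its Taylor polynomial $\sum_{k=a}^N(i\omega)^kP_{j,a,k}$, which is zero for $a=N+1$. By (3), for every $k$,
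$$|\partial_\omega^k\pi_{j,a}|\le e^{u^2(\Gamma_{t_j}-\Gamma_{t_{j-a}})/2}\,O(\bar w_j^k).$$
Multiply (6) by $Ge^{-u^2\Gamma_{t_{j_0}}/2}$, which absorbs all the exponential factors, and take expectations. Since $\sum_j\bar w_j^{N+1}\le C\delta^{N-1}$, we obtain
$$\mathbf E[G\Psi_{j_0}]=\mathbf E[Ge^{-u^2\Gamma_{t_{j_0}}/2}]+\sum_{j=1}^{j_0}\sum_{1\le a\le k\le N}(i\omega)^k\,\mathbf E[G_{j,a,k}\Psi_{j-a-1}]+R(\omega). \tag{7}$$
Here $R$ and each of its derivatives are $O(\delta^{N-1})$, and
$$G_{j,a,k}=\mathbf E\big[Ge^{-u^2(\Gamma_{t_{j_0}}-\Gamma_{t_{j-a-1}})/2}P_{j,a,k}\,\big|\,\mathcal F_{t_{j-a-1}}\big]$$
does not depend on $\omega$. We claim that
$$G_{j,a,k}=\mathcal O(\bar w_j^2\delta^{\lceil k/3\rceil}). \tag{8}$$

The factor in front of $P_{j,a,k}$ is $\mathcal O(1)$. The coefficient $P_{j,a,k}$ is a polynomial in the increments $\Delta_{j'}Z$ and $\Delta_{j'}\Gamma$ with $j-a<j'\le j$. It is homogeneous of degree $k$ when $\Delta\Gamma$ counts twice. By (3) it is $\mathcal O_{t_{j-a-1}}(\bar w_j^k)$. This proves (8) for $k\ge3$, because then $k-2\ge\lceil k/3\rceil$. The remaining coefficients are
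$$P_{j,1,1}=\Delta_jZ,\qquad P_{j,2,2}=\Delta_{j-1}Z\,\Delta_jZ,\qquad P_{j,1,2}=\int_{t_{j-1}}^{t_j}(Z_t-Z_{t_{j-1}})\,dZ_t+\tfrac12\Delta_j\Theta .$$
For these, (8) follows from Lemma 2.

We now prove the bound $C\delta^{\min(e,\lceil l/3\rceil)}$ by induction on $e$, simultaneously for all $l$, $j_0$ and $G$. It is clear if $e=0$ or $l=0$. Assume it for $e$, take $N=e+2$, and differentiate (7) $l\ge1$ times. The first term disappears. In a term of degree $k$, at least $l-k$ derivatives fall on $\Psi_{j-a-1}$. By (8) and the induction hypothesis, that term is at most
$$C\bar w_j^2\,\delta^{\lceil k/3\rceil+\min(e,\lceil(l-k)_+/3\rceil)}\le C\bar w_j^2\,\delta^{\min(e+1,\lceil l/3\rceil)}.$$
Summing over $j$ completes the induction. ∎

### 3.3. Proof of Theorem 1

We need two more facts, both proved in Section 6.

**Proposition 3.** *The family $Z$, indexed by all pairs of grids, is asymptotically smooth.*

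**Lemma 3.** *If $G=\mathcal O(1)$, then $\mathbf E[G\,\mathrm{He}_2(Z;\Gamma)]=O(\delta^2)$ and $\mathbf E[G(\mathrm{He}_3(Z;\Gamma)-\kappa)]=O(\delta^2)$.*

Let $g(u,\omega)=\mathbf E\Psi_j$, where $t_j=T$. Then $\mathbf Ee^{iuZ}=g(u,u)$, and
$$\partial_\omega^l\Psi_j|_{\omega=0}=i^l\,\mathrm{He}_l(Z;\Gamma)\,e^{-u^2\Gamma/2}.$$
With $L=3m+4$, Taylor's formula in $\omega$ gives
$$\mathbf Ee^{iuZ}-\hat p_{m+1}(u)=\frac{u^L}{(L-1)!}\int_0^1(1-s)^{L-1}(\partial_\omega^Lg)(u,su)\,ds .$$
Differentiating the integrand in $u$ adds $\omega$-derivatives or factors $-u\Gamma$. By Proposition 2, every derivative of the right side is therefore $O(\langle u\rangle^q\delta^{m+2})$ for some $q$. The functions $p_{m+1}$ are bounded in the Schwartz space, since $Z$, $\Gamma$ and $1/\Gamma$ are $O(1)$. Lemma 1 and Proposition 3 yield $d_\gamma(Z,p_{m+1})\le C\delta^{m+1}$.

Next, $G_z=\langle z\rangle^{\gamma+2}\partial_z^l\phi(z;\Gamma)$ is $\mathcal O(1)$ uniformly in $z$. Proposition 2 with $\omega=0$ and $u\to0$ gives $|\mathbf E[G_z\mathrm{He}_l(Z;\Gamma)]|\le C\delta^{\lceil l/3\rceil}$. Thus
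$$|p_{m+1}(z)-p_m(z)|\le C\delta^{m+1}\langle z\rangle^{-\gamma-2},$$
which proves the first assertion. Lemma 3, with the same weights, gives $|p_1(z)-p^*(z)|\le C\delta^2\langle z\rangle^{-\gamma-2}$. This proves the second. ∎

## 4. Poisson-type sampling with endogenous intensities

### 4.1. The model and the main result

From now on, $X$ consists of the first two coordinates of a diffusion
$$dY_t=\mu(Y_t)\,dt+\varsigma(Y_t)\,dW_t,\qquad Y_0=y_0 .$$
Thus $\beta,\sigma,\Sigma$ are functions of $Y$. The other coordinates may be latent factors.

**Assumption B1.** The functions $\mu,\varsigma$ have bounded derivatives of all positive orders, and $\int_0^T(\Sigma_{11}\Sigma_{22})(Y_t)\,dt$ has finite negative moments of all orders.

Both components are observed at $0$ and $T$. In between, $X_1$ is observed at events of type 1 and $X_2$ at events of type 2. Optionally, both are observed at events of type 3. Let $\tau_a(t)$ be the last observation time of $X_a$ in $[0,t]$. We now normalize by $\sqrt n$ instead of $b^{-1/2}$. Then (1) becomes $Z_T=\sqrt n(\hat\theta-\theta)$ and $dZ=H\cdot dX$, where for $t<T$
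$$H_{1,t}=\sqrt n\,(X_{2,t}-X_{2,\tau_2(\tau_1(t))}),\qquad H_{2,t}=\sqrt n\,(X_{1,t}-X_{1,\tau_1(\tau_2(t))}).$$
Let $U_{a,t}=\sqrt n(X_{a,t}-X_{a,\tau_a(t)})$. Events act linearly on $(U,H)$:

- type 1 replaces $(U_1,H_1)$ by $(0,U_2)$;
- type 2 replaces $(U_2,H_2)$ by $(0,U_1)$;
- type 3 sets all four coordinates to zero.

More generally, a *memory vector* is a finite-dimensional process $V$ whose first four coordinates are $(U,H)$ and which evolves as follows. It starts at $0$, is multiplied by a fixed matrix $R_i$ at each event of type $i$, and between events satisfies
$$dV=\sqrt n\,(e_1dX_1+e_2dX_2)+n\,e_0\,dt$$
for fixed vectors $e_0,e_1,e_2$.

**Assumption B2.** The set of all finite products of the $R_i$ is bounded and contains the zero matrix. Events of type $i$ have intensity $n\lambda_i(Y_t,V_{t-})$. Each $\lambda_i$ is smooth, bounded together with all its derivatives, and bounded away from zero.

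The condition on the matrices holds for $V=(U,H)$, for which $R_1R_2R_1=0$. It still holds if one appends the rescaled times since the last observations, or finitely many past returns and durations. Constant $\lambda_1,\lambda_2$ give the Poisson scheme of [4].

We construct the events by thinning. Take a constant $\bar\lambda\ge2\sum_i\sup\lambda_i$, and put $\alpha_i=\lambda_i/\bar\lambda$, $\alpha_0=1-\sum_{i\ge1}\alpha_i$ and $R_0=\mathrm{Id}$. *Candidate times* $s_1<s_2<\cdots$ form a Poisson process of rate $n\bar\lambda$, independent of $W$. Using an independent uniform mark, the candidate $s_j$ receives the letter $\iota_j=i$ with probability $\alpha_i(Y_{s_j},V_{s_j-})$. The letter $0$ means that no event occurs.

Let $\mathcal P$ be the class of smooth functions all of whose derivatives, including that of order zero, have polynomial growth. To accommodate variance estimators, fix vector-valued $g_i\in\mathcal P$ with $g_0=0$, and set
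$$A_t=\frac1n\sum_{s_j\le t}g_{\iota_j}(Y_{s_j},V_{s_j-}),\qquad\xi_t=(Y_t,Z_t,A_t).$$
Values of $\xi$ and $V$ are written $x=(y,z,z')$ and $v$.

**Theorem 2.** *Assume B1 and B2. Let $\Phi\in\mathcal P$ be real-valued, with $1/\partial_z\Phi$ of polynomial growth, and let $S_n=\Phi(\xi_T)$. There are Schwartz functions $p^{(0)},p^{(1)},\dots$, independent of $n$, such that for all $m\ge0$ and $\gamma\ge0$,*
$$d_\gamma\Big(S_n,\ \sum_{l=0}^mn^{-l/2}p^{(l)}\Big)\le C\,n^{-(m+1)/2}. \tag{9}$$
*In particular, this holds for $S_n=\sqrt n(\hat\theta-\theta)$.*

The coefficients are determined by the recursion (11) below, and $p^{(0)}$ is the density of $\Phi(\bar\xi_T)$, with $\bar\xi$ given by (10).

### 4.2. Expansion for smooth test functions

A locally Markov description of the HY-error underlies the central limit theorem of [17]. In our model $(\xi,V)$ is exactly Markov, with $\xi$ slow and $V$ fast. We use the method of regular and boundary-layer terms, as in Khasminskii and Yin [10].

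Let $\|F\|_{l,q}$ be the supremum of $|\partial^\alpha F|/(1+|x|+|v|)^q$ over $(x,v)$ and $|\alpha|\le l$. Call a linear map $\mathcal A$ on $\mathcal P$ *tame* if for every $l$ there is $l'$ such that, for every $q$, there are $q',C$ with
$$\|\mathcal AF\|_{l,q'}\le C\|F\|_{l',q}.$$
A family $(\mathcal A_s)_{s\ge0}$ is *exponentially small* if the same holds with $Ce^{-cs}$ in place of $C$, where $c=c(l,q)>0$. Compositions of tame maps are tame.

Let $\varepsilon=n^{-1/2}$, let $L_Y$ be the generator of $Y$, and let $\partial_e$ be the derivative in $v$ along $e$. For $a=1,2$ define the operator
$$\mathcal B_a=\beta_a+\sum_j(\varsigma\varsigma^\top)_{aj}\partial_{y_j}.$$
Expanding the jumps of $A$ by Taylor's formula, we can write the generator of $(\xi,V)$, for any $M\ge2$, as
$$\mathcal L_n=\sum_{j=0}^M\varepsilon^{j-2}L_j+\varepsilon^{M-1}\mathcal R_{M,n}.$$
The operators $L_j$ and $\mathcal R_{M,n}$ are tame, uniformly in $n$. We have $L_3=0$ and
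$$\begin{aligned}
L_0F&=\tfrac12\sum_{a,a'}\Sigma_{aa'}\partial_{e_a}\partial_{e_{a'}}F+\partial_{e_0}F+\sum_i\lambda_i\,[F(x,R_iv)-F(x,v)],\\
L_1F&=\sum_a\big(\mathcal B_a+(\Sigma H)_a\partial_z\big)\partial_{e_a}F,\\
L_2F&=L_YF+\sum_aH_a\mathcal B_a\partial_zF+\tfrac12H^\top\Sigma H\,\partial_z^2F+\sum_i\lambda_i\,g_i\cdot(\nabla_{z'}F)(x,R_iv).
\end{aligned}$$
The operator $L_0$ generates the memory process with $x$ frozen. Let $P_s$ be its semigroup. The next two lemmas are proved in Section 7.

**Lemma 4.** *The limit $\Pi F=\lim_{s\to\infty}P_sF$ exists and does not depend on $v$. The map $\Pi$ is tame, and $P_s-\Pi$ is exponentially small. Consequently $\mathcal G=\int_0^\infty(P_s-\Pi)\,ds$ is tame, $L_0\mathcal G=\Pi-\mathrm{Id}$ and $\Pi\mathcal G=0$.*

Write $F_n\lesssim c_n$ if $F_n=O(n^\eta c_n)$ for every $\eta>0$.

**Lemma 5.** *There is a random integer $\mathsf N\lesssim1$ with the following property. Every $V_t$ is a sum of at most $\mathsf N$ increments of $\sqrt n(e_1X_1+e_2X_2)+ne_0t$, each multiplied by a product of the $R_i$. This representation depends only on the candidate times and the letters. Moreover, $\sup_t(|V_t|+|\xi_t|)\lesssim1$.*

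Put
$$\bar H=\Pi H,\qquad\mathfrak c=\Pi[(H-\bar H)^\top\Sigma(H-\bar H)]\ge0,\qquad\bar g=\Pi\sum_i\lambda_ig_i .$$
These are functions of $y$ belonging to $\mathcal P$. On functions of $x$, the operator $\bar L=\Pi L_2$ is the generator of
$$\bar\xi_t=\Big(Y_t,\ \int_0^t\bar H(Y)\cdot dX+\int_0^t\sqrt{\mathfrak c(Y)}\,dB,\ \int_0^t\bar g(Y)\,ds\Big), \tag{10}$$
where $B$ is an independent Brownian motion.

The semigroup of $\bar\xi$ is tame, uniformly on $[0,T]$. Indeed, given $W$, the integral against $B$ has the law of $\sqrt c\,\mathcal N$, with $c=\int_0^t\mathfrak c(Y)ds$ and $\mathcal N$ standard normal. The identity $\partial_c\mathbf Ef(z+\sqrt c\,\mathcal N)=\frac12\mathbf Ef''(z+\sqrt c\,\mathcal N)$ removes the square root. The remaining quantities are smooth in the starting point, and by B1 their derivatives have moments of polynomial growth.

**Remark 4.** The bias $\bar H$ need not vanish. Suppose there are two types, $\lambda_2$ is constant, and $\lambda_1$ is a strictly increasing function of $U_1$. The identities $\Pi L_0U_1=\Pi L_0H_2=0$ give $\Pi[\lambda_1U_1]=0$ and $\bar H_2=\Pi U_1$. Hence $\bar H_2<0$ wherever $\Sigma_{11}>0$.

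**Proposition 4.** *There are tame linear functionals $\Lambda_l$, with $\Lambda_0(F)=\mathbf EF(\bar\xi_T)$, that have the following property. For every $m$ there is $l'$ such that, for every $q$ and every $F=F(x)\in\mathcal P$,*
$$\Big|\mathbf EF(\xi_T)-\sum_{l=0}^m\varepsilon^l\Lambda_l(F)\Big|\le C_{m,q}\,\varepsilon^{m+1}\|F\|_{l',q}.$$

*Proof.* We construct functions $u_l(t,x,v)$ and $w_l(s,x,v)$, equal to zero for $l<0$, such that
$$\begin{gathered}L_0u_l+\rho_l=0,\qquad\partial_sw_l=L_0w_l+f_l,\qquad u_l(T)+w_l(0)=F\,\mathbf 1_{l=0},\\ \text{where}\qquad\rho_l=\partial_tu_{l-2}+\sum_{j\ge1}L_ju_{l-j},\qquad f_l=\sum_{j\ge1}L_jw_{l-j}.\end{gathered} \tag{11}$$
The $u_l$ and their time derivatives will be tame in $F$, and the $w_l$ will be exponentially small.

Set $u_l=\bar u_l+\mathcal G\rho_l$, with $\bar u_l$ independent of $v$. The first equation then holds as soon as $\Pi\rho_l=0$. Since $L_1$ annihilates functions independent of $v$, we have $\rho_0=\rho_1=0$.

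Suppose that $u_j,w_j$ have been constructed for $j<l$. Then $f_l$ and $\rho_l$ are known. So is $\rho_{l+1}$, because $L_1\bar u_l=0$. For the same reason, $\rho_{l+2}$ does not involve $\bar u_{l+1}$. The condition $\Pi\rho_{l+2}=0$ therefore prescribes $(\partial_t+\bar L)\bar u_l$ in terms of known functions. Solve this equation by Duhamel's formula, with the terminal value
$$\bar u_l(T)=F\,\mathbf 1_{l=0}+\int_0^\infty\Pi f_l(s)\,ds .$$
The solution is tame, and the equation shows that its time derivatives are tame too.

The third equation in (11) now fixes $w_l(0)$, and $\Pi w_l(0)=-\int_0^\infty\Pi f_l$. The second equation is solved by
$$w_l(s)=(P_s-\Pi)w_l(0)+\int_0^s(P_{s-s'}-\Pi)f_l(s')\,ds'-\int_s^\infty\Pi f_l(s')\,ds',$$
which is exponentially small. This completes the construction.

Take $M=m+3$ and $\mathcal U(t)=\sum_{l\le M}\varepsilon^l[u_l(t)+w_l(n(T-t))]$. By (11), $\mathcal U(T)=F$, and $(\partial_t+\mathcal L_n)\mathcal U$ is $\varepsilon^{M-1}$ times a uniformly tame function of $F$. Itô's formula and Lemma 5 give
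$$|\mathbf EF(\xi_T)-\mathcal U(0,\xi_0,0)|\le C\varepsilon^{M-2}\|F\|_{l',q}.$$
The terms $w_l(nT)$ are exponentially small in $n$. The result follows with $\Lambda_l(F)=u_l(0,\xi_0,0)$. ∎

### 4.3. Proof of Theorem 2

Proposition 4 with $F=\Phi^{2j}$ shows that $S_n$ is bounded in every $L^p$. The following result is proved in Section 6.

**Proposition 5.** *The sequence $S_n$ is asymptotically smooth, with $\delta=n^{-1/2}$.*

Let $\varphi_n(u)=\mathbf Ee^{iuS_n}$ and $\varphi^{(l)}(u)=\Lambda_l(e^{iu\Phi})$. By tameness, we may differentiate in $u$ under $\Lambda_l$. Proposition 4 then gives, for some $q=q(m,j)$,
$$\Big|\partial_u^j\Big(\varphi_n-\sum_{l\le m}n^{-l/2}\varphi^{(l)}\Big)(u)\Big|\le C\langle u\rangle^qn^{-(m+1)/2}. \tag{12}$$

We show that $\varphi^{(m)}$ is a Schwartz function. Fix $N$, let $|u|\ge1$, and put $n=\lceil|u|^{2N}\rceil$. Write (12) for the sample sizes $k^2n$, $k=1,\dots,m+1$. Since $n$ is comparable to a fixed power of $|u|$, Proposition 5 gives $\partial_u^j\varphi_{k^2n}(u)=O(n^{-\infty})$. The Vandermonde matrix $(k^{-l})$ is invertible, so
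$$n^{-m/2}|\partial_u^j\varphi^{(m)}(u)|\le C|u|^qn^{-(m+1)/2}.$$
Thus $|\partial_u^j\varphi^{(m)}(u)|\le C|u|^{q-N}$, and $N$ is arbitrary.

Define $p^{(l)}$ by $\hat p^{(l)}=\varphi^{(l)}$. Apply Lemma 1 to (12) with $m+1$ in place of $m$, and discard the last term of the expansion. This gives (9). ∎

## 5. The first correction and studentization

In this section there are two types of events, and $\lambda_1,\lambda_2$ depend on $y$ only. Put $\ell=1/\lambda_1+1/\lambda_2$ and
$$\varkappa=\Big(\frac1{\lambda_1^2}+\frac1{\lambda_2^2}\Big)\Sigma_{12}^3+\Big(\frac3{\lambda_1^2}+\frac2{\lambda_1\lambda_2}+\frac3{\lambda_2^2}\Big)\Sigma_{11}\Sigma_{22}\Sigma_{12}.$$
For $0<S^i<T$, let
$$\zeta_{1,i}=(X_{1,S^i}-X_{1,S^{i-1}})(X_{2,\tau_2(S^i)}-X_{2,\tau_2(S^{i-1})}),$$
and let $\zeta_{1,0}=0$. Define $\zeta_{2,j}$ symmetrically, and set
$$\hat s^2=\sum_{a=1,2}\ \sum_{i\ge1}\zeta_{a,i}\,(\zeta_{a,i}-2\zeta_{a,i-1}).$$
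Unlike the kernel and histogram estimators of the variance in [9, 2], this statistic has no tuning parameter.

**Theorem 3.** *Assume B1 and B2, with intensities as above.*

*(a) We have $\bar H=0$ and $\mathfrak c=2\ell(\Sigma_{11}\Sigma_{22}+\Sigma_{12}^2)-2\Sigma_{12}^2/(\lambda_1+\lambda_2)$. Let $\bar\Gamma_t=\int_0^t\mathfrak c(Y_s)\,ds$ and $\mathsf w_u(t,y)=\mathbf E_y\,e^{-u^2\bar\Gamma_{T-t}/2}$, where $\mathbf E_y$ refers to $Y_0=y$. For $S_n=\sqrt n(\hat\theta-\theta)$, the first two coefficients are given by $p^{(0)}(z)=\mathbf E\phi(z;\bar\Gamma_T)$ and*
$$\hat p^{(1)}(u)=\int_0^T\mathbf E\Big[e^{-u^2\bar\Gamma_t/2}\big\{iu\,(\mathcal B_1\ell\mathcal B_2+\mathcal B_2\ell\mathcal B_1)+2(iu)^3\varkappa\big\}\mathsf w_u(t,Y_t)\Big]dt .$$
*The products inside the braces are compositions of operators.*

*(b) Suppose also that $\inf_y\Sigma_{11}\Sigma_{22}>0$. Let $S_n=(\hat\theta-\theta)/\hat s$, with $S_n=0$ if $\hat s^2\le0$. Then (9) holds for every $m$ and $\gamma=0$, with $p^{(0)}=\phi(\cdot\,;1)$ and $p^{(1)}$ odd. In particular,*
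$$\sup_{z>0}\big|\mathbf P(|S_n|\le z)-\mathbf P(|\mathcal N|\le z)\big|=O(1/n).$$

For deterministic $\Sigma$ and constant intensities, part (a) gives the correction found in [4] for Poisson sampling with drift.

*Proof.* Append to $(U,H)$ the values of $U_1$ and $H_1-U_2$ just before the last event of type 1, and the two symmetric values for type 2. The products of the $R_i$ form a finite set, and $R_1R_2R_1R_2R_1=0$. So B2 holds, with $e_0=0$. Just before $S^i$ we have $U_1(H_1-U_2)=n\zeta_{1,i}$. Hence $n\hat s^2=A_T$ for homogeneous quartic polynomials $g_1(v),g_2(v)$.

(a) The rates do not depend on $v$. Therefore $P_s$ and $\mathcal G$ preserve parity in $v$, and $\Pi$ annihilates odd functions. In particular $\bar H=0$.

In (11) we have $w_0=0$, the functions $u_0,u_1$ are independent of $v$, and $u_1(T)=0$. Moreover,
$$\mathcal G\rho_2=\sum_a(\mathcal GH_a)\,\mathcal B_a\partial_zu_0+\chi\,\partial_z^2u_0+\chi'\,\partial_{z'}u_0,$$
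where $\chi=\frac12\mathcal G(H^\top\Sigma H)$ and $\chi'=\mathcal G\sum_i\lambda_ig_i$ are even in $v$.

An impulse $e_2$ remains in $H_1$ until an event of type 2 has been followed by one of type 1. This takes a mean time $\ell$. The impulse never enters $H_2$. By symmetry, $\partial_{e_{a'}}\mathcal GH_a=\ell\,\mathbf 1_{a\ne a'}$.

After discarding odd terms, the condition $\Pi\rho_3=0$ becomes $(\partial_t+\bar L)u_1+\mathcal Mu_0=0$, where
$$\mathcal M=(\mathcal B_1\ell\mathcal B_2+\mathcal B_2\ell\mathcal B_1)\partial_z+\varkappa_1\partial_z^3+\varkappa_2\partial_z\partial_{z'}.$$
Here $\varkappa_1=\Pi\sum_a(\Sigma H)_a\partial_{e_a}\chi$, and $\varkappa_2$ is the same expression with $\chi'$. Thus
$$\Lambda_1(F)=\int_0^T\mathbf E[\mathcal Mu_0(t,\bar\xi_t)]\,dt .$$
For $F=e^{iuz}$ we have $u_0=e^{iuz}\mathsf w_u$. This gives the stated formulas once $\mathfrak c$ and $\varkappa_1$ are identified.

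Both are polynomials in $\Sigma(y)$, with coefficients depending only on $\lambda_1(y),\lambda_2(y)$. We may therefore read them off from the model with constant coefficients and no drift. Comparison with [4, Theorem 3] gives the stated $\mathfrak c$ and $\varkappa_1=2\varkappa$.

(b) We first show that $\bar g=\mathfrak c$. In the stationary frozen model, associate with $I=(S^{i-1},S^i]$ the interval $J^*=(\tau_2(S^{i-1}),\tau_2(S^i)]$. Then $\mathbf E[|J^*|\mid I]=|I|$ and $\mathbf E|I|^2=2/\lambda_1^2$.

The overlaps $|I\cap J^*|$ are independent for different $i$. Each is exponential of rate $\lambda_1$ with probability $\pi=\lambda_2/(\lambda_1+\lambda_2)$, and is zero otherwise. Also, $J^*$ does not meet the interval following $I$. The Gaussian fourth-moment formula yields
$$\lambda_1\Pi g_1=\frac{2\Sigma_{11}\Sigma_{22}+(4\pi-2\pi^2)\Sigma_{12}^2}{\lambda_1}=\frac{2(\Sigma_{11}\Sigma_{22}+\Sigma_{12}^2)}{\lambda_1}-\frac{2\lambda_1\Sigma_{12}^2}{(\lambda_1+\lambda_2)^2}.$$
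Adding the symmetric term gives $\bar g=\mathfrak c$.

Now apply Itô's formula to $A_t+n^{-1}\chi'(Y_t,V_t)$. By Lemmas 4 and 5, its drift differs from $\mathfrak c(Y_t)$ by $\lesssim n^{-1/2}$, and its quadratic variation is $\lesssim n^{-1}$. Hence $A_T-\bar\Gamma_T\lesssim n^{-1/2}$. Since $\bar\Gamma_T\ge2c_0$ for some constant $c_0>0$, we get $\mathbf P(A_T<c_0)=O(n^{-\infty})$.

Choose a smooth positive function $h$ that equals $z'^{-1/2}$ for $z'\ge c_0$ and is constant for $z'\le0$. Apply Theorem 2 to $\Phi=z\,h(z')$. The variable $\Phi(\xi_T)$ equals $S_n$ outside an event of probability $O(n^{-\infty})$, and $\Phi(\bar\xi_T)$ is standard normal.

Finally, let $F=\cos(u\Phi)$. Then $u_0$ is even in $z$, so $\mathcal Mu_0$ is odd in $z$. The law of $\bar\xi_t$ is symmetric in $z$. Therefore $\Lambda_1(F)=0$, which means that $p^{(1)}$ is odd. ∎

## 6. Proofs of Lemma 3 and of the smoothness propositions

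*Proof of Lemma 3.* Put $\bar\nu=\sqrt{r/b}$, so that $\delta=\sqrt r\,\bar\nu$ and $\bar\nu\ge(3T)^{-1/2}$. We have
$$D_sZ_t=\sigma_s^\top H_s+\int_s^t(D_sH)^\top dX+\int_s^tH\cdot(D_s\sigma\,dW+D_s\beta\,dt'),$$
with $D_sH_{t'}=\mathsf k(t',s)\sigma_s+O(\bar\nu)$. Differentiating once more and using (2), we find for almost all $s'<s$ in $[t-4r,t]$ that
$$D_sZ_t=\sigma_s^\top\!\int_0^t\mathsf k(s,t')\,dX_{t'}+O(\delta)=O(\bar\nu),$$
$$D_sD_{s'}Z_t=\sigma_s^\top\mathsf k(s,s')\sigma_{s'}+O(\bar\nu),\qquad D_s\Gamma_t=O(\delta^2).$$
In the second estimate, the integrals over $[s,t]$ have integrands $O(b^{-1/2})$ and so contribute $O(\bar\nu)$. By (4) and (2), for $s\ge t-2r$ and any $G=\mathcal O(1)$,
$$\mathbf E[GD_sZ_t]=O(\delta),\qquad\mathbf E[GZ_tD_sZ_t]=O(\delta\bar\nu).$$

For smooth adapted $\zeta$, two applications of (4) give
$$\mathbf E\Big[G\int_0^{T'}\zeta\,dZ\Big]=\sum_{a,a'}\iint_{s<t<T'}\mathsf k_{aa'}(t,s)\,\mathbf E\big[\mathcal B_{a',s}(\zeta_t\,\mathcal B_{a,t}G)\big]\,ds\,dt. \tag{13}$$
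The integral of $|\mathsf k|$ over this domain is at most $\sqrt b$.

Taking $\zeta=1$ shows that $\mathbf E[GZ_t]=O(\sqrt b)$. Taking $\zeta=Z$ then gives the bound $O(\sqrt b\,\delta)$. As in Lemma 2, $\mathbf E[G\Theta_t]=O(r)$. Since $Z_t^2-\Gamma_t=2\int_0^tZ\,dZ+\Theta_t$, we obtain $\mathbf E[G(Z_t^2-\Gamma_t)]=O(\delta^2)$ for every $t$.

Next,
$$\mathrm{He}_3(Z;\Gamma)=3\int_0^T(Z_t^2-\Gamma_t)\,dZ_t+3\int_0^TZ_t\,d\Theta_t .$$
By (13), the first integral contributes $O(\sqrt b\,(\delta^2+\delta\bar\nu))=O(\delta^2)$. In the second, insert (5) and apply (4) twice with weight $GZ_t\Sigma_t$. The leading part of $D_sD_{s'}Z_t$ contributes
$$6\,\mathbf E\Big[G\iiint_{s'<s<t}\operatorname{tr}[\mathsf k(t,s)\Sigma_s\mathsf k(s,s')\Sigma_{s'}\mathsf k(s',t)\Sigma_t]\Big]=\mathbf E[G\kappa],$$
because the trace is symmetric in the three times. All other terms are $O(\bar\nu)$ and are integrated against $|\mathsf k(t,s)||\mathsf k(t,s')|$, which has mass $O(r)$. Finally, $r\bar\nu=\sqrt r\,\delta\le C\delta^2$. ∎

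The next two proofs use differentiation in an adapted direction, in the manner of Bismut [3]. For a smooth adapted process $h$, put $\mathcal DF=\int_0^TD_tF\cdot h_t\,dt$. This derivation preserves adaptedness. For smooth $F$ and smooth adapted $\zeta$,
$$\mathbf E[\mathcal DF]=\mathbf E\Big[F\int_0^Th\cdot dW\Big],\qquad\mathcal D\int\zeta\,dW=\int\mathcal D\zeta\,dW+\int\zeta h\,dt. \tag{14}$$
In particular, $\mathcal D\int H\cdot dX=\int\mathcal DH\cdot dX+\int H\cdot d(\mathcal DX)$. We fix a smooth function $\psi_0$ with values in $[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$.

*Proof of Proposition 3.* Apply the Sobolev estimates for Itô integrals twice in (1). Since $\int\nu^2=1$, the variable $Z$ is bounded in every $\mathbb D^{l,p}$. Take $h=\sigma^\top H$, so that $\|h\|_{L^2}^2=\langle Z\rangle_T=O(1)$.

We first show that $\mathcal DG=O(\delta)$ whenever $G=\mathcal O(1)$. Put $F_t=\sigma_tD_tG$, so that $\mathcal DG=\int F_t\cdot H_t\,dt$. Move $F_t$ inside the integral defining $H_t$ and exchange the integrals. Then $\mathcal DG$ is the Skorohod integral of
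$$s\mapsto\int_s^T\sigma_s^\top\mathsf k(s,t)F_t\,dt,$$
plus $\sum_{a,a'}\iint_{s<t}\mathsf k_{aa'}(t,s)\,\mathcal B_{a',s}F_{a,t}\,ds\,dt$. Both terms are $O(\delta)$, by (2) and Meyer's inequality.

Thus $\mathcal D\beta_t$ and $\mathcal D\sigma_t$ are $O(\delta)$. Since $d(\mathcal DX)=\Sigma H\,dt+\mathcal D\beta\,dt+\mathcal D\sigma\,dW$, we have
$$\|\mathcal DH_t\|_p\le C\int_0^t|\mathsf k(t,s)|\nu(s)\,ds+C\delta\nu(t).$$
By Schur's test and (2), the right side has $L^2(dt)$ norm $O(\delta)$. It follows that $\mathcal DZ=\langle Z\rangle_T+O(\delta)$.

Next, $\Delta_j\Theta=O(w_j^2)$, and $\mathbf E[\Delta_j\Theta|\mathcal F_{t_{j-2}}]=O(rw_j^2)$ by Lemma 2. Burkholder's inequality, applied separately to even and odd $j$, gives
$$\Theta_T=O\Big(r+\big(\textstyle\sum_jw_j^4\big)^{1/2}\Big)=O(\delta).$$
Hence $\Gamma\le\|DZ\|_{L^2}\|h\|_{L^2}+O(\delta)$. Since $1/\Gamma=O(1)$, for every $\epsilon\in(0,1)$ the cutoff $\psi=\psi_0(\delta^{-\epsilon}\|DZ\|_{L^2}^2)$ satisfies $\mathbf P(\psi\ne1)=O(\delta^\infty)$.

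Now integrate by parts $l$ times in the direction $DZ/\|DZ\|_{L^2}^2$ on the support of $\psi$. This gives $|\mathbf E[\psi Z^{j'}e^{iuZ}]|\le C\delta^{-c\epsilon}|u|^{-l}$, with $c$ depending only on $l$. Choose $\epsilon\le1/c$. ∎

*Proof of Proposition 5.* Perturbing $W$ now changes the law of the sampling times. We choose a rapidly oscillating direction that moves $Z$ by an amount of order $1$, but moves $Y$ only by about $1/n$.

Fix a small $\epsilon>0$, put $\eta_\pm=n^{-1\pm2\epsilon}$, and let $W_t=0$ for $t\le0$. Define
$$\vartheta_t=\frac1{\sqrt n}\Big(\frac1{\eta_-}\int_{t-\eta_-}^tW_s\,ds-\frac1{\eta_+}\int_{t-\eta_+}^tW_s\,ds\Big),\qquad h_t=(\sigma_1^\top\sigma_2)(Y_t)\,\dot\vartheta_t .$$
Then $\sup|\vartheta|\lesssim n^{-1+\epsilon}$ and $\sup|\dot\vartheta|\lesssim n^\epsilon$. Write $F\prec c_n$ if $F\lesssim n^{c\epsilon}c_n$, where $c$ depends only on the number of derivatives taken. For a process, this notation refers to its supremum in time.

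*Step 1: integration by parts.* Condition on the candidate times. For each fixed word $\iota$, the variables $V^\iota$, $\xi^\iota$ and
$$Q^\iota=\prod_j\alpha_{\iota_j}(Y_{s_j},V^\iota_{s_j-})$$
are smooth Wiener functionals. The last one is the conditional probability of the word given $W$.

Let $\mathcal D$ act on a family $F=(F^\iota)$ word by word, and then evaluate the result at the realized word. Applying (14) to $\sum_\iota Q^\iota F^\iota$ gives
$$\mathbf E[\mathcal DF]=\mathbf E[F\varpi],\qquad\varpi=\int_0^Th\cdot dW-\mathcal D\log Q. \tag{15}$$
Given the candidate times and their marks, the realized letters are adapted to $W$. By locality, a stochastic integral evaluated at the realized word is therefore still an Itô integral.

*Step 2: bounds on derivatives.* We claim that for every $l\ge1$,
$$\mathcal D^lY\prec n^{-1},\quad\mathcal D^lV\prec n^{-1/2},\quad\mathcal D^lA\prec n^{-1/2},\quad\mathcal D^lZ\prec1,\quad\mathcal D^{l-1}\varpi\prec1. \tag{16}$$

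We prove the first bound by induction, together with the following facts: $\mathcal D^l\vartheta\prec n^{-1}$, $\mathcal D^l\dot\vartheta\prec1$, and $\mathcal D^lY$ has drift $\prec1$ and diffusion coefficient $\prec n^{-1}$. By (14),
$$d(\mathcal D^lY)=\mathcal D^l[\mu(Y)]\,dt+\mathcal D^l[\varsigma(Y)]\,dW+\sum_{j<l}\mathcal D^{l-1-j}\big[\mathcal D^j(\varsigma(Y))\,h\big]\,dt .$$
The first two coefficients equal $\nabla\mu\,\mathcal D^lY$ and $\nabla\varsigma\,\mathcal D^lY$, up to terms $\prec n^{-1}$.

The last sum consists of terms $G\,d(\mathcal D^k\vartheta)$ with $k<l$. Here $G$ is an Itô process which, together with its drift and diffusion coefficient, is $\prec1$. Since $\mathcal D^k\vartheta$ has finite variation,
$$\int_0^tG\,d(\mathcal D^k\vartheta)=G_t\,\mathcal D^k\vartheta_t-\int_0^t(dG)\,\mathcal D^k\vartheta\prec n^{-1}.$$
The Burkholder and Gronwall inequalities give $\mathcal D^lY\prec n^{-1}$, and the bounds on its coefficients follow.

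The process $\mathcal D^l\vartheta$ is obtained from $\vartheta$ by replacing $W$ with $\int_0^\cdot\mathcal D^{l-1}h\,ds$. Since $\mathcal D^{l-1}h\prec1$, the bounds on $\mathcal D^l\vartheta$ and $\mathcal D^l\dot\vartheta$ hold. This closes the induction.

Lemma 5 now gives the bound on $\mathcal D^lV$, and hence the bound on $\mathcal D^lA$. Leibniz's rule for $\int H\cdot dX$ gives $\mathcal D^lZ\prec1$, and also
$$\mathcal DZ_T-\int_0^TH\cdot\sigma h\,dt\prec n^{-1/2}. \tag{17}$$

It remains to bound the derivatives of $\varpi$. Those of $\int h\cdot dW$ are $\prec1$ by (14). By the chain rule,
$$\mathcal D^l\log Q=\sum_j\nabla\log\alpha_{\iota_j}(Y_{s_j},V_{s_j-})\cdot\mathcal D^l(Y_{s_j},V_{s_j-})+\mathcal R .$$
The remainder $\mathcal R$ has $O(n)$ terms, each containing at least two factors $\prec n^{-1/2}$. Thus $\mathcal R\prec1$. Conditionally on $W$ and the candidate times, the displayed sum is a martingale in $j$, because $\sum_{i\ge0}\alpha_i\nabla\log\alpha_i=0$. It has $O(n)$ increments, all $\prec n^{-1/2}$, so it is $\prec1$. This proves (16).

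*Step 3: non-degeneracy.* The integral in (17) equals $\int G_t\dot\vartheta_t\,dt$, where $G=(\Sigma H)_1\sigma_2$ and $\sup|G|\lesssim1$. The part of $\dot\vartheta$ with window $\eta_+$ contributes $\lesssim n^{-\epsilon}$.

Write $\eta=\eta_-$ and $\Delta_tW=W_t-W_{t-\eta}$. The other part of $\dot\vartheta$ is $n^{-1/2}\eta^{-1}\Delta_tW$, whose supremum is $\lesssim n^\epsilon$. For $t>\eta$, set
$$G_t'=G_{t-\eta}+\sqrt n\,\big[(\Sigma_{11}\sigma_2+\Sigma_{12}\sigma_1)_{t-\eta}\,\Delta_tW\big]\,\sigma_{2,t-\eta}.$$
Then $\sup|G'|\lesssim1$. On the event that $(t-\eta,t]$ contains no candidate, $G_t-G_t'\lesssim n^{-1/2}$, with bounds uniform in $t$. The remaining times, including $[0,\eta]$, have Lebesgue measure $\lesssim n^{-2\epsilon}$. Up to an error $\lesssim n^{-\epsilon}$, we may therefore replace the integral by
$$\int_\eta^T\zeta_t\,dt,\qquad\zeta_t=n^{-1/2}\eta^{-1}G_t'\,\Delta_tW .$$

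Given the past at time $t-\eta$, the mean of $\zeta_t$ is $(\Sigma_{11}\Sigma_{22}+\Sigma_{12}^2)_{t-\eta}$. Along each progression $t\in s+\eta\mathbb N$, the centered variables are martingale differences. Their integral is thus $\lesssim\eta^{1/2}n^\epsilon=n^{-1/2}$. For small $\epsilon$, (16) and (17) now give
$$\mathcal DS_n-\partial_z\Phi(\xi_T)\int_0^T(\Sigma_{11}\Sigma_{22}+\Sigma_{12}^2)(Y_t)\,dt\lesssim n^{-\epsilon}.$$
By B1, Lemma 5 and the assumption on $\Phi$, the reciprocal of the subtracted term is $\lesssim1$. Hence $\psi=\psi_0(n^{\epsilon/2}\mathcal DS_n)$ satisfies $\mathbf P(\psi\ne1)=O(n^{-\infty})$.

*Step 4: conclusion.* If $F$ vanishes on $\{|\mathcal DS_n|<n^{-\epsilon/2}\}$, then (15) gives
$$iu\,\mathbf E[e^{iuS_n}F]=\mathbf E\big[e^{iuS_n}(\varpi-\mathcal D)(F/\mathcal DS_n)\big].$$
Iterate this identity $l$ times, starting from $F=\psi S_n^{j'}$. By (16), the resulting weight is $\prec1$. For $\epsilon$ small enough in terms of $l$, its $L^1$ norm is at most $Cn^{1/2}$, as required. ∎

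## 7. Technical results on the memory process

All the probabilities $\alpha_i$ are bounded below by some $\alpha_*>0$. We arrange the thinning so that a mark in a fixed interval of length $\alpha_*$ always produces the letter $i$, whatever the state. By B2 there is a word, of length $L$ say, whose matrix product is zero. A run of $L$ consecutive candidates whose marks force this word is called a *reset*. Disjoint runs of $L$ candidates are resets independently, each with probability $\alpha_*^L$.

*Proof of Lemma 5.* Solve the linear recursion for $V$. This writes $V_t$ as a sum of increments between successive candidates, each multiplied by the product of the later matrices. Terms preceding a completed reset vanish.

There are $O(n)$ candidates, and the number of candidates between resets has a geometric tail. A union bound shows that the largest number $\mathsf N$ of surviving terms is $\lesssim1$. Similarly, the largest spacing between candidates is $\lesssim n^{-1}$.

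By Kolmogorov's criterion, the Hölder norms of $X$ of every order below $1/2$ belong to every $L^p$. Hence $\sup|V|\lesssim1$. The bound on $A$ follows directly, and the bound on $Z$ follows from the Burkholder inequality. ∎

*Proof of Lemma 4.* Construct the frozen process by the same thinning, at rate $\bar\lambda$. Let $N_s$ be the number of candidates up to time $s$. For a fixed word $\iota$, the vector $V_s^\iota$ is affine in $(v,\sigma(y))$. Its coefficients are bounded by
$$C\Big(1+s+(1+N_s)\sup_{s'\le s}|W_{s'}|\Big),$$
uniformly in the word. Moreover,
$$P_sF(x,v)=\mathbf E\sum_\iota F(x,V_s^\iota)\prod_{j\le N_s}\alpha_{\iota_j}(y,V^\iota_{s_j-}).$$
A derivative of the product equals the product itself times a polynomial in the derivatives of $\sum_j\log\alpha_{\iota_j}$. The products sum to one over $\iota$. Hence, for all $l,q$, there are $q',C$ with
$$\|P_sF\|_{l,q'}\le C(1+s)^C\|F\|_{l,q}. \tag{18}$$

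Now run two frozen processes from different starting points, with the same Brownian motion, candidates and marks. They coincide after the first reset. They therefore differ at time $s$ with probability at most $Ce^{-cs}$.

Start one process at $v$ and the other with law $P_{s'}(v,\cdot)$, where $0\le s'\le1$. The Cauchy–Schwarz inequality and (18) give, after enlarging $q'$,
$$\|P_{s+s'}F-P_sF\|_{0,q'}\le Ce^{-c's}\|F\|_{0,q}.$$
Combine this with (18) through the interpolation inequality
$$\|f\|_{C^l}\le C\|f\|_{C^0}^{1/(l+1)}\|f\|_{C^{l+1}}^{l/(l+1)}$$
on unit balls. We obtain
$$\|P_{s+s'}F-P_sF\|_{l,q''}\le Ce^{-c''s}\|F\|_{l+1,q}.$$

Summing over unit time steps shows that $P_sF$ converges, that its limit $\Pi F$ is tame, and that $P_s-\Pi$ is exponentially small. The coupling shows that $\Pi F$ does not depend on $v$.

Finally, Itô's formula and the Markov property give $\partial_sP_sF=L_0P_sF$. We also have $L_0\Pi=0$ and $\Pi P_s=\Pi$. Integrating in $s$ yields $L_0\mathcal G=\Pi-\mathrm{Id}$ and $\Pi\mathcal G=0$. ∎

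## References

1. V. Bally, L. Caramellino and G. Poly. Regularization lemmas and convergence in total variation. *Electron. J. Probab.* 25 (2020).
2. M. Bibinger. Asymptotics of asynchronicity. arXiv:1106.4222.
3. J.-M. Bismut. Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions. *Z. Wahrsch. Verw. Gebiete* 56 (1981).
4. A. Dalalyan and N. Yoshida. Second-order asymptotic expansion for a non-synchronous covariation estimator. *Ann. Inst. Henri Poincaré Probab. Stat.* 47 (2011) 748–789. Statements are cited from arXiv:0804.0676.
5. H. Djellout and S. Yang. Moderate deviations and the one-gap phenomenon for the Hayashi–Yoshida estimator under Poisson sampling. arXiv:2612.07201.
6. F. Götze and C. Hipp. Asymptotic expansions for sums of weakly dependent random vectors. *Z. Wahrsch. Verw. Gebiete* 64 (1983).
7. T. Hayashi and N. Yoshida. On covariance estimation of non-synchronously observed diffusion processes. *Bernoulli* 11 (2005) 359–379.
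8. T. Hayashi and N. Yoshida. Asymptotic normality of a covariance estimator for nonsynchronously observed diffusion processes. *Ann. Inst. Statist. Math.* 60 (2008) 367–406.
9. T. Hayashi and N. Yoshida. Nonsynchronous covariation process and limit theorems. *Stochastic Process. Appl.* 121 (2011) 2416–2454.
10. R. Z. Khasminskii and G. Yin. Asymptotic series for singularly perturbed Kolmogorov–Fokker–Planck equations. *SIAM J. Appl. Math.* 56 (1996).
11. P. Mansanarez. Edgeworth expansion on sums of Wiener chaos. arXiv:2611.19528.
12. P. Mansanarez, G. Poly and Y. Swan. Edgeworth expansion on Wiener chaos. arXiv:2510.14002.
13. D. Nualart. *The Malliavin Calculus and Related Topics*, 2nd edition. Springer, 2006.
14. D. Nualart and N. Yoshida. Asymptotic expansion of Skorohod integrals. *Electron. J. Probab.* 24 (2019).
15. M. Podolskij, B. Veliyev and N. Yoshida. Edgeworth expansion for the pre-averaging estimator. *Stochastic Process. Appl.* 127 (2017).
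16. M. Podolskij and N. Yoshida. Edgeworth expansion for functionals of continuous diffusion processes. *Ann. Appl. Probab.* 26 (2016).
17. Y. Potiron and P. A. Mykland. Estimation of integrated quadratic covariation with endogenous sampling times. *J. Econometrics* 197 (2017).
18. A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* 25 (1980).
19. C. A. Tudor and N. Yoshida. High order asymptotic expansion for Wiener functionals. *Stochastic Process. Appl.* 164 (2023).
20. N. Yoshida. Martingale expansion in mixed normal limit. *Stochastic Process. Appl.* 123 (2013).
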